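# Oscillation over balls and Harnack's inequality for p-harmonic and p-harmonious functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $p>2$, the oscillation of a $p$-harmonic function over the ball $B_t(z)$ is a subsolution, in the variables $(z,t)$, of the linear operator $\Delta_z+(p-2)\partial_t^2$. The analogue for $p$-harmonious functions follows from three elementary facts about balls. Comparison with one quadratic polynomial then gives the Lipschitz estimate of Luiro, Parviainen and Saksman, and comparison with one power function gives their Harnack inequalities. The proofs are self-contained, give explicit constants, and work for every step size.

## 1. Introduction

Fix $n\ge2$ and $2<p<\infty$, and put
$$\lambda=\frac{p+n}{p-2}>1,\qquad \alpha=\frac1\lambda,\qquad \beta=1-\alpha .$$
Balls $B_t(z)$ are open, $B_t=B_t(0)$, and $\operatorname{osc}=\sup-\inf$. For $\varepsilon>0$, write $\operatorname{avg}_h$ for the Lebesgue average over $h\in B_\varepsilon$, and let
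$$Tu(x)=\frac\alpha2\Big(\sup_{B_\varepsilon(x)}u+\inf_{B_\varepsilon(x)}u\Big)+\beta\operatorname{avg}_h u(x+h).$$

A bounded Borel function $u$ on $B_{R+\varepsilon}(z)$ is *$p$-harmonious* in $B_R(z)$ if $u=Tu$ there. These are the value functions of tug-of-war with noise [MPR]. A function is *$p$-harmonic* if it is a continuous $W^{1,p}_{\rm loc}$ weak solution of $\Delta_pu:=\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0$. We call $u$ an *$\varepsilon$-solution* if $\varepsilon>0$ and $u$ is $p$-harmonious, or if $\varepsilon=0$ and $u$ is $p$-harmonic.

**Theorem.** *Let $\varepsilon\ge0$.*

**(a)** *If $u$ is an $\varepsilon$-solution in $B_R$, $0<\rho\le R$ and $\rho\ge\varepsilon$, then*
$$\operatorname*{osc}_{B_\rho}u\le 8\lambda\,\frac\rho R\,\operatorname*{osc}_{B_R}u .$$

**(b)** *If $u\ge0$ is an $\varepsilon$-solution in $B_{5r}$, then*
$$\sup_{B_r}u\le H\,u(0),\qquad H=(16\lambda)^{2\lambda+2}.$$

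The other usual forms follow at once. Let $u$ be an $\varepsilon$-solution in $B_{2r}$ and let $x\neq y$ lie in $B_r$. Part (a), centred at $(x+y)/2$ with $R=r$, gives
$$|u(x)-u(y)|\le 8\lambda\,\frac{\max\{|x-y|,\varepsilon\}}{r}\,\operatorname*{osc}_{B_{2r}}u .$$
(This is trivial if the maximum exceeds $r$.) If $u\ge0$, ten applications of (b) along a segment give $\sup_{B_r}u\le H^{10}\inf_{B_r}u$.

The Theorem therefore contains the main results of Luiro, Parviainen and Saksman [LPS]. In the numbering of the arXiv version, these are the Lipschitz estimates (Theorem 3.2, Corollaries 3.3 and 3.4) and Harnack's inequality for $p$-harmonic functions (Section 4) and $p$-harmonious functions (Theorem 5.2).

### Previous proofs

For $\varepsilon>0$, the simplest proof of (a) that I know is that of [LPS], also presented in [P]. It uses a history-dependent cancellation strategy, optional stopping, and an exit estimate for an auxiliary "cylinder walk". The exit estimate is proved either by large deviations or by a smooth barrier with control of the discretization errors; see [LPS, Appendix] and [ALP]. Part (b) is then obtained for small $\varepsilon$ from a second game argument and an iteration.

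Couplings [LP, ALPR] and a discrete Krylov–Safonov theory [ABP] treat more general equations, at greater length.

For $\varepsilon=0$ both statements are classical, apart from the constants, and hold for all $p>1$. The main routes to Harnack's inequality are the following. Peres and Wang [PW] survey the first three.

| Route | Main tools |
|---|---|
| Moser iteration [T, L] | Caccioppoli, Sobolev and John–Nirenberg inequalities |
| Tug-of-war [LPS, LP, PW] | Strategies or couplings, an iteration, convergence of game values |
| Gradient bound for $\log u$ [KN] | Differentiating the equation, a Bochner formula |
| Ishii–Lions method [IL] followed by [LPS, Lemma 4.1] | The theorem on sums, an iteration |

For fixed $p$, the game argument in [PW] gives a Harnack constant $\exp(O(n\log n))$. The method of [KN] gives $\exp(O(n))$.

### What is new

The contribution is the proof. Its new ingredient is that *the oscillation over balls is itself a subsolution of a linear equation with constant coefficients* (Lemmas 1 and 3). I have not found this statement in the literature for finite $p$. With it, none of the tools in the table is needed, and neither is any probability theory.

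Sections 2 and 3 prove the whole Theorem for $\varepsilon>0$ from the definition. One could then let $\varepsilon\to0$ exactly as in [LPS]. Section 4 instead treats $\varepsilon=0$ directly, using only textbook facts about subharmonic functions.

As by-products, the smallness assumption on $\varepsilon$ disappears, and $H$ has the same order $\exp(O(n\log n))$ as in [PW]. The constant does not improve on [KN]. Like [LPS], the method requires $p>2$.

### Borrowed ideas

The linear operators below are those of the cylinder walk in [LPS], and Lemma 1 can be viewed as a deterministic replacement for their cancellation strategy. The plan of deducing (b) from (a) and a power bound for infima is also theirs. Maxima over balls are a standard tool when $p=\infty$, where they are convex in the radius [AS, ACJS]. Quadratic barriers for gradient bounds are classical [GT, §3.4], as is the weighted supremum used in Section 3 (compare [KS]).

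## 2. The Lipschitz estimate for $\varepsilon>0$

We use the following obvious maximum principle twice.

> **(MP)** Let $g$ be a bounded function with supremum $S$, and let $\delta>0$. If at each point either $g\le0$ or $g\le S-\delta$, then $S\le0$.

With the convention $B_0(z)=\{z\}$, set
$$U(z,t)=\sup_{B_t(z)}u,\qquad W(z,t)=\operatorname*{osc}_{B_t(z)}u .$$
For $t>0$ both functions are lower semicontinuous in $z$, hence measurable. Define the linear averaging operator
$$PF(z,t)=\frac\alpha2\big(F(z,t+\varepsilon)+F(z,t-\varepsilon)\big)+\beta\operatorname{avg}_hF(z+h,t).$$

**Lemma 1.** *If $t\ge\varepsilon$ and $u=Tu$ in $B_t(z)$, then $W(z,t)\le PW(z,t)$.*

*Proof.* Let $x\in B_t(z)$. Then:

- $B_\varepsilon(x)\subset B_{t+\varepsilon}(z)$;
- $B_\varepsilon(x)$ meets $B_{t-\varepsilon}(z)$, at the point $x+\frac\varepsilon t(z-x)$;
- $x+h\in B_t(z+h)$.

These facts bound the three terms of $Tu(x)$ by the three terms of $PU(z,t)$. Hence $u(x)\le PU(z,t)$, and taking the supremum over $x$ gives $U\le PU$ at $(z,t)$. Add the same inequality for the solution $-u$. ∎

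**Proof of (a).** We may assume that $u$ is not constant on $B_R$. By scaling, take $R=1$ and $\operatorname{osc}_{B_1}u=1$, so that $\varepsilon\le\rho\le1$. Let
$$\psi(z,t)=|z|^2+\lambda t(4-t).$$
Since $\operatorname{avg}_h h=0$ and $\alpha\lambda=1$,
$$P\psi-\psi=\beta\operatorname{avg}_h|h|^2-\varepsilon^2\le-\alpha\varepsilon^2. \tag{1}$$
If $t\ge0$ and $|z|+t\le1$, then
$$\psi(z,t)\ge|z|^2+t(4-t)\ge(|z|+t)^2+2t. \tag{2}$$

Let $S$ be the supremum of $W-\psi$ on
$$Q=\{(z,t):\ t\in\{0,\varepsilon,2\varepsilon,\dots\},\ |z|+t\le1\}.$$
There are three kinds of points in $Q$.

- If $t=0$, then $W=0\le\psi$.
- If $t\ge\varepsilon$ and $|z|+t>1-\varepsilon$, then (2) gives $\psi\ge(1-\varepsilon)^2+2\varepsilon\ge1\ge W$.
- Otherwise $P$ involves only points of $Q$. Lemma 1 and (1) give $W-\psi\le P(W-\psi)-\alpha\varepsilon^2\le S-\alpha\varepsilon^2$.

By (MP), $W\le\psi$ on $Q$. Taking $z=0$ gives $\operatorname{osc}_{B_t}u\le4\lambda t$ for every positive multiple $t\le1$ of $\varepsilon$. If $\rho\le\frac12$, choose such a $t$ in $[\rho,2\rho]$. If $\rho>\frac12$, the claim is trivial. ∎

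## 3. Harnack's inequality for $\varepsilon>0$

By scaling, take $r=1$. Throughout this section $u\ge0$ is an $\varepsilon$-solution in $B_5$.

**Lemma 2.** *If $|x|<2$, $0<t\le2$ and $t\ge2\varepsilon$, then*
$$\inf_{B_t(x)}u\le3\,(4/t)^\lambda\,u(0).$$

*Proof.* Let $f(y)=|y-x|^{-\lambda}$. Suppose $a=|y-x|\ge t$, and put $s=\varepsilon/a\le\frac12$. The binomial series gives
$$\frac12\Big(\sup_{B_\varepsilon(y)}f+\inf_{B_\varepsilon(y)}f\Big)=f(y)\,\frac{(1-s)^{-\lambda}+(1+s)^{-\lambda}}2\ge f(y)\Big(1+\frac{\lambda(\lambda+1)}2s^2\Big).$$
Since $\operatorname{avg}_h|y-x+h|^2\le a^2(1+s^2)$, Jensen's inequality gives
$$\operatorname{avg}_hf(y+h)\ge f(y)(1+s^2)^{-\lambda/2}\ge f(y)\Big(1-\frac\lambda2s^2\Big).$$
Using $\alpha\lambda=1$ and $\beta\lambda=\lambda-1$, we obtain
$$Tf(y)\ge(1+s^2)f(y). \tag{3}$$

Let $m=\inf_{B_t(x)}u$, which we may assume is positive. Put
$$c=m(t/2)^\lambda,\qquad v=\min\{m,cf\}-c\,3^{-\lambda},\qquad S=\sup_{B_{3+\varepsilon}(x)}(v-u).$$
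We have $v\le m\le u$ in $B_t(x)$, and $v\le0\le u$ outside $B_3(x)$.

If $t\le|y-x|<3$, then $v=cf-c\,3^{-\lambda}$ on $B_\varepsilon(y)$, because $t-\varepsilon\ge t/2$. With $\delta=c\,\varepsilon^23^{-\lambda-2}$, inequality (3) and the monotonicity of $T$ give
$$v(y)+\delta\le Tv(y)\le Tu(y)+S=u(y)+S.$$
By (MP), $v\le u$ in $B_3(x)$. Finally $|x|<2$ and $m\ge c\,2^{-\lambda}$, so
$$u(0)\ge v(0)\ge c\,(2^{-\lambda}-3^{-\lambda})\ge\tfrac13\,m\,(t/4)^\lambda. \qquad∎$$

**Proof of (b).** Dropping two nonnegative terms from $u(y)=Tu(y)$ gives
$$u(x)\le2\lambda\,u(y)\qquad\text{if }y\in B_5\text{ and }|x-y|<\varepsilon. \tag{4}$$
This settles the case $\varepsilon\ge1$. Assume $\varepsilon<1$, and let
$$M=\sup_{x\in B_2}\,(2-|x|)^\lambda u(x)<\infty .$$
Fix $x\in B_2$ and put
$$d=2-|x|,\qquad R=\frac d{2\lambda},\qquad t=\frac R{32\lambda}.$$
Bernoulli's inequality gives $(d-R)^\lambda\ge d^\lambda/2$. Hence $0\le u\le2Md^{-\lambda}$ on $B_R(x)$.

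If $t\ge2\varepsilon$, then part (a) and Lemma 2 give
$$u(x)\le\operatorname*{osc}_{B_t(x)}u+\inf_{B_t(x)}u\le\tfrac12Md^{-\lambda}+3(4/t)^\lambda u(0).$$
If $t<2\varepsilon$, then (4), used twice, and Lemma 2 give
$$u(x)\le4\lambda^2\inf_{B_{2\varepsilon}(x)}u\le12\lambda^2(4/t)^\lambda u(0).$$

Multiply by $d^\lambda$, note that $4d/t=(16\lambda)^2$, and take the supremum over $x$:
$$M\le\tfrac12M+12\lambda^2(16\lambda)^{2\lambda}u(0).$$
Therefore $\sup_{B_1}u\le M\le24\lambda^2(16\lambda)^{2\lambda}u(0)\le Hu(0)$. ∎

This completes the proof for $p$-harmonious functions.

## 4. The case of p-harmonic functions

We say that $\Phi$ *touches $u$ from above* at $x$ if $\Phi\ge u$ near $x$ and $\Phi(x)=u(x)$. We use only the following standard property of a $p$-harmonic function $u$, applied also to $-u$:
$$\text{if }\Phi\in C^2\text{ touches }u\text{ from above at }x,\text{ then }\Delta_p\Phi(x)\ge0. \tag{5}$$

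This is the easy half of the equivalence in [JLM], and we recall its proof. Suppose $\Delta_p\Phi(x)<0$. After adding $|\cdot-x|^4$ to $\Phi$, there is a closed ball about $x$ on which $\Delta_p\Phi<0$, and on which $\Phi>u$ except at $x$. For small $\delta>0$, the function $\eta=(u-\Phi+\delta)_+$ on this ball is nonzero and vanishes near the boundary. Monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$ gives the contradiction
$$0\le\int\big(|\nabla u|^{p-2}\nabla u-|\nabla\Phi|^{p-2}\nabla\Phi\big)\cdot\nabla\eta=\int\eta\,\Delta_p\Phi<0 .$$

Let
$$L=\Delta_z+(p-2)\partial_t^2 .$$
After rescaling $t$, this is the Laplacian of $\mathbb R^{n+1}$. Thus sums of $L$-subharmonic functions are $L$-subharmonic, and the maximum principle holds. Moreover, a continuous function is $L$-subharmonic if $L\varphi\ge0$ at every point where a $C^2$ function $\varphi$ touches it from above.

**Lemma 3.** *Let $u$ be $p$-harmonic in an open set $\Omega$. Then $U(z,t)=\sup_{B_t(z)}u$ and $W(z,t)=\operatorname{osc}_{B_t(z)}u$ are $L$-subharmonic in $\{(z,t):t>0,\ \overline{B_t(z)}\subset\Omega\}$.*

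*Proof.* It suffices to treat $U$, since $W$ is the sum of the functions $U$ for $u$ and $-u$. The function $U$ is continuous. Let $\varphi\in C^2$ touch $U$ from above at $q=(z_0,t_0)$, and choose $x\in\overline{B_{t_0}(z_0)}$ with $u(x)=U(q)$. For $(z,t)$ near $q$,
$$u(y)\le\varphi(z,t)\qquad\text{whenever }|y-z|\le t. \tag{6}$$
Taking $y=x$ shows that the restriction of $\varphi$ to the cone $K=\{(z,t):|x-z|\le t\}$ has a local minimum at $q$. Since $t_0>0$, the point $q$ is an interior point or a smooth boundary point of $K$.

Suppose first that $\nabla\varphi(q)=0$. Then the quadratic form $D^2\varphi(q)$ is nonnegative on the directions pointing into $K$, and these include an open half-space. Being even and continuous, the form is nonnegative in all directions. So $L\varphi(q)\ge0$.

Now suppose that $\nabla\varphi(q)\ne0$. Then $q\in\partial K$, and after a rotation $x=z_0+t_0e_n$. By Lagrange multipliers, $\nabla\varphi(q)=\mu(e_n,1)$ with $\mu\ne0$. Write $\xi=(\xi',\xi_n)$. By (6), both functions
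$$\Phi_1(x+\xi)=\varphi(z_0+\xi,\ t_0),\qquad \Phi_2(x+\xi)=\varphi\big(z_0+(\xi',0),\ t_0+\xi_n\big)$$
touch $u$ from above at $x$. Both have gradient $\mu e_n$ there, so
$$\Delta_p\Phi_i(x)=|\mu|^{p-2}\big(\Delta'+(p-1)\partial_n^2\big)\Phi_i(x),$$
where $\Delta'$ is the Laplacian in the first $n-1$ variables. Hence (5) gives, at $q$,
$$\Delta'\varphi+(p-1)\varphi_{z_nz_n}\ge0,\qquad \Delta'\varphi+(p-1)\varphi_{tt}\ge0 .$$
The first inequality plus $p-2$ times the second is $(p-1)L\varphi(q)\ge0$. ∎

**Proof of (a) for $\varepsilon=0$.** By exhausting $B_R$ with smaller balls, we may assume that $u$ is continuous on $\overline{B_R}$. Normalize $R=1$ and $\operatorname{osc}_{B_1}u=1$ as before. The same polynomial $\psi$ satisfies
$$L\psi=2n-2\lambda(p-2)=-2p<0.$$
By Lemma 3, $W-\psi$ is $L$-subharmonic in $\{t>0,\ |z|+t<1\}$. It is continuous on the closure of this set, and nonpositive on the boundary by (2). Therefore $\operatorname{osc}_{B_\rho}u\le\psi(0,\rho)\le4\lambda\rho$. ∎

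**Proof of (b) for $\varepsilon=0$.** Lemma 2 holds with the same function $v$. Indeed, suppose $v-u$ had a positive maximum $S$ on $\overline{B_3(x)}$. It would be attained at a point $y$ with $t<|y-x|<3$, where $S-v$ touches $-u$ from above. Then (5) gives $\Delta_pf(y)\le0$. But
$$\Delta_pf(y)=\lambda\,|\nabla f(y)|^{p-2}\,|y-x|^{-\lambda-2}\big((p-1)(\lambda+1)-(n-1)\big)>0 .$$
Thus $v\le u$, and Lemma 2 follows as before. The proof of (b) in Section 3 now applies unchanged. Only the case $t\ge2\varepsilon$ occurs, so (4) is not needed. ∎
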